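\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\elemsub}{\preccurlyeq}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}

\begin{document}
\title[Generalized polygons and their confined cores]{On the model theory of generalized polygons and their confined cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

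\begin{abstract}
For $n\geq 3$ we reduce elementary equivalence, decidability, stability, simplicity and NIP of an arbitrary generalized $n$-gon to the corresponding questions about its confined core. This removes the openness hypothesis from a theorem of Ammer and Tent. In particular, every infinite free completion of a finite partial $n$-gon has a decidable and strictly stable theory, and free products of generalized $n$-gons preserve elementary equivalence and stability.
\end{abstract}

\maketitle

\section{Introduction}

A generalized $n$-gon is a bipartite graph of diameter $n$ and girth $2n$ in which every vertex has at least three neighbours. These graphs are Tits' thick spherical buildings of rank $2$, and for $n=3$ they are the incidence graphs of projective planes. Every field is interpretable in its projective plane, so the theory of a generalized polygon can be very complicated. It is natural to ask which part of the graph is responsible for this.

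The free constructions of Hall \cite{Hall} and Tits \cite{Tits} suggest an answer. They complete a graph without short cycles to a generalized $n$-gon by repeatedly attaching paths of length $n-1$. Call a finite graph \emph{confined} if it has no vertex of valency at most $1$ and no path of $n-2$ vertices of valency $2$. Attaching paths as above creates no new confined subgraphs. Hence the union of the confined subgraphs, the \emph{core}, is unchanged by free completion; for planes this is classical, see \cite{Hall, HuP}. A polygon with empty core is called \emph{open}.

Hyttinen and Paolini \cite{HP} proved that the theory of open projective planes is complete, decidable and strictly stable, and Ammer and Tent \cite{AT} proved the same for open generalized $n$-gons. Paolini and Quadrellaro \cite{PQ} gave an axiomatic treatment which also covers open Steiner systems, nets, affine planes and Benz planes, and free Steiner triple systems were studied by Barbina and Casanovas \cite{BC}. All these results concern open structures. They do not apply, for instance, to the free completion of the Desargues configuration or to the free product of two complex projective planes.

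In this paper we drop the hypothesis of openness for generalized polygons. Let $\G$ be any generalized $n$-gon and let $C_k(\G)$ be the subgraph induced on the union of its confined subgraphs with at most $k$ vertices. We call $\G$ \emph{uniformly confined} if $\G=C_k(\G)$ for some $k$. We prove the following.
\begin{itemize}
\item Two generalized $n$-gons $\G,\G'$ are elementarily equivalent if and only if for all $k$ we have $C_k(\G)\equiv C_k(\G')$, and $\G=C_k(\G)$ exactly when $\G'=C_k(\G')$. The theory of $\G$ is decidable if and only if the theories of the $C_k(\G)$ are decidable uniformly in $k$ (Theorem~\ref{thm:complete} and Corollary~\ref{cor:equiv}).
\item $\G$ is stable if and only if every $C_k(\G)$ is stable, and likewise for simplicity and NIP (Theorem~\ref{thm:stable}).
\item If $\G$ is not uniformly confined, then its theory is not superstable, and not even strong in the sense of Adler (Theorem~\ref{thm:not strong}).
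\end{itemize}
The main theorem of \cite{AT} is the case where all $C_k(\G)$ are empty. At the other extreme, a uniformly confined polygon is one of its own graphs $C_k$, and the reduction says nothing new about it. Consequences for free completions and free products are drawn in the last section. We do not consider the other geometries of \cite{PQ}.

As in \cite{AT}, completeness comes from a back-and-forth argument with strong embeddings into saturated models. From \cite{HP} we take the idea of tracing a vertex back through a hyper-free construction, and that of obtaining a generic vertex as a limit of roots of binary trees. The main new step is to find such trees over an \emph{arbitrary} proper strong subgraph of an arbitrary polygon, which we do by a counting argument. We also have to allow for a core which is as large as the model and not definable. The proofs do not rely on the results of \cite{HP, AT, PQ}.

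\section{Generalized polygons and their cores}

Fix $n\geq 3$. Graphs are bipartite, and the language consists of the edge relation and predicates for the two \emph{colours}. Subsets are regarded as induced subgraphs, and embeddings are isomorphisms onto induced subgraphs. We write $d(a,b)$ for the distance and $D_1(a)$ for the set of neighbours of $a$. A walk is \emph{reduced} if it does not backtrack.

\begin{df}
A \emph{partial $n$-gon} is a graph without cycles of length less than $2n$; it may be empty or disconnected. A \emph{generalized $n$-gon} is a graph of diameter $n$ and girth $2n$ in which all valencies are at least $3$. Two vertices are \emph{compatible} if they are coloured like the ends of a path of length $n-1$.
\end{df}

\begin{remark}\label{rem:walks}
In a partial $n$-gon, two distinct reduced walks with the same ends have total length at least $2n$, since their union contains a cycle. So a reduced walk of length at most $n$ is a geodesic, and it is the only geodesic between its ends if its length is less than $n$. In a generalized $n$-gon compatible vertices have distance at most $n-1$.

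We use two standard facts, see \cite[1.3 and 1.5]{VM}. A graph of diameter $n$ and girth $2n$ is a generalized $n$-gon if and only if it contains a $(2n+2)$-cycle. In a generalized $n$-gon vertices of the same colour have the same valency, and if $n$ is odd, then all vertices do.
\end{remark}

A \emph{loose end} of a graph is a vertex of valency at most $1$. A \emph{clean arc} is the interior $(x_1,\ldots,x_{n-2})$ of a path $(x_0,\ldots,x_{n-1})$ whose interior vertices all have valency $2$; its \emph{endpoints} are $x_0$ and $x_{n-1}$. To \emph{attach an arc} to a graph means to add a new clean arc whose endpoints are two distinct compatible vertices of that graph. The first two notions in the next definition are those of \cite{AT}.

\begin{df}
Let $P$ be a partial $n$-gon and $A\subseteq P$. A finite nonempty set $D\subseteq P\setminus A$ is \emph{closed over} $A$ if it contains no loose end and no clean arc of the graph $A\cup D$. If there is no such set, we write $A\leq_o P$ and call $A$ \emph{strong} in $P$. An embedding is strong if its image is. We put
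\[
\cl_k(A)=A\cup\bigcup\{D\subseteq P : D\text{ closed over }A,\ |D|\leq k\},\qquad \cl(A)=\bigcup_{k<\omega}\cl_k(A),
\]
adding a superscript $P$ where necessary.
\end{df}

We collect the basic properties, which will often be used without reference.

\begin{lem}\label{lem:basic}
Let $P$ be a partial $n$-gon and $A\subseteq B\subseteq P$.
\begin{enumerate}
\item If $D$ is closed over $A$, then $D\setminus B$ is empty or closed over $B$. Hence $\cl_k(A)\subseteq\cl_k(B)$, and $\cl(A)\subseteq B$ if $B\leq_o P$.
\item If $D$ is closed over $A$, then so are its connected components. Moreover $D$ is closed over some finite subset of $A$, and over every subset of $A$ containing all neighbours of $D$ in $A$.
\item If $A\leq_o P$, then $A\leq_o B$. If $A\leq_o B\leq_o P$, then $A\leq_o P$.
\item $\cl(A)\leq_o P$.
\item If $B\setminus A$ is finite, then $A\leq_o B$ if and only if $B$ arises from $A$ by successively adding loose ends and attaching arcs.
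\item If $A\leq_o P$, then a vertex outside $A$ has at most two neighbours in $A$, and at most one if $n\geq 4$.
\item Every path of length at most $n-2$ with both ends in $A$ lies in $\cl_n(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because enlarging the base can only increase valencies. For the finite subset in (ii), keep three neighbours in $A$ of each vertex of $D$, or all of them if there are fewer. The rest of (ii) is clear, and (iii) follows from (i).

For (iv), suppose $D$ is closed over $\cl(A)$. Then $D$ is closed over $A\cup D_1\cup\dots\cup D_r$ for some sets $D_i$ closed over $A$. The set $D'=D\cup D_1\cup\dots\cup D_r$ contains no loose end of $A\cup D'$. Suppose $\g\subseteq D'$ is a clean arc of $A\cup D'$. It cannot lie in $D$, so it meets some $D_i$. A vertex of $\g\cap D_i$ has both its neighbours in $A\cup D_i$, so $\g\subseteq D_i$ and $\g$ is clean in $A\cup D_i$, which is impossible. Thus $D'$ is closed over $A$, contradicting $D\cap\cl(A)=\emptyset$.

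For (v), if $A\leq_o B$ we can remove loose ends and clean arcs from $B\setminus A$ until nothing is left. Conversely each step is a strong extension, and (iii) applies. A vertex violating (vi) would be closed over $A$. In (vii) at most $n-3$ vertices of the path lie outside $A$ and none is a loose end, so if there are any they form a set closed over $A$.
\end{proof}

We now come to the main definition.

\begin{df}
A subset of a partial $n$-gon $P$ is \emph{confined} if it is closed over $\emptyset$. We put $C_k(P)=\cl_k(\emptyset)$ and call $C(P)=\cl(\emptyset)=\bigcup_k C_k(P)$ the \emph{core} of $P$. We call $P$ \emph{open} if $C(P)=\emptyset$, and \emph{uniformly confined} if $P=C_k(P)$ for some $k$.
\end{df}

\begin{remark}\label{rem:core}
The set $C_k(P)$ is defined by a formula depending only on $n$ and $k$, and $C_j(C_k(P))=C_j(P)$ for $j\leq k$. We always have $C(P)\leq_o P$. If $A\leq_o P$, then $A$ contains all confined subsets of $P$, so $C_k(A)=C_k(P)$ for all $k$.
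\end{remark}

It will be essential that the following bound is linear in $|X|$. Put $\nu_k=2^{k+1}n$.

\begin{lem}\label{lem:linear}
Let $P$ be a partial $n$-gon, $A\leq_o P$ and $X\subseteq P$ finite. Then $|\cl_k(A\cup X)\setminus A|\leq \nu_k|X|$. In particular, $\cl(A\cup X)\setminus A$ is countable.
\end{lem}

\begin{proof}
We may assume $X\cap A=\emptyset$. Let $E$ be the union of $X$ and finitely many sets of size at most $k$ closed over $A\cup X$. It suffices to bound $|E|$. By Lemma~\ref{lem:basic}(v) we can partition $E$ into blocks $\beta_1,\ldots,\beta_s$ such that $\beta_i$ is a loose end or a clean arc of $A\cup\beta_1\cup\dots\cup\beta_i$. Each block is adjacent to at most two earlier blocks.

Let $D$ be one of the chosen closed sets and $\beta$ a block meeting $D$ but not $X$. We claim that $\beta$ is adjacent to a later block meeting $D\cup X$. Otherwise all neighbours of $\beta\cap D$ in $A\cup X\cup D$ lie in $A$, in $\beta$ or in earlier blocks. The vertices of $D$ have valency at least $2$ in $A\cup X\cup D$. So $\beta$ is an arc, and the neighbours in $A\cup X\cup D$ of a vertex of $\beta\cap D$ are exactly its two neighbours along this arc. Since $\beta$ misses $A\cup X$, it follows that $\beta\subseteq D$ and that $\beta$ is clean in $A\cup X\cup D$, a contradiction.

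At most $k$ blocks meet $D$. By the claim, every block can therefore be reached from a block meeting $X$ in at most $k$ steps, each leading to an adjacent earlier block. Hence $s\leq 2^{k+1}|X|$ and $|E|\leq\nu_k|X|$.
\end{proof}

\begin{cor}\label{cor:algebraic}
Let $P$ be a partial $n$-gon. For finite $X\subseteq P$ and $k<\omega$ there is some $l$ such that $\cl_k(X)\setminus C_l(P)$ is finite. Consequently, for arbitrary $X\subseteq P$ we have $\cl(X)\subseteq C(P)\cup\acl(X)$, and $\cl^{P'}(X)=C(P')\cup\cl^P(X)$ whenever $P\elemsub P'$.
\end{cor}

\begin{proof}
If there is no such $l$, then by compactness $\cl^{P'}_k(X)\setminus C(P')$ is infinite for some elementary extension $P'$. This contradicts Lemma~\ref{lem:linear} for $A=C(P')$. The rest follows because the finite set $\cl_k(X)\setminus C_l(P)$ is $X$-definable and $\cl$ has finite character.
\end{proof}

\begin{lem}\label{lem:arcs}
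Let $\G$ be a generalized $n$-gon and $A\leq_o\G$.
\begin{enumerate}
\item Let $\g$ be the interior of a path of length at most $n-1$ with both ends in $A$. If $\g\not\subseteq A$, then $A\cup\g$ arises from $A$ by attaching the arc $\g$, and $A\cup\g\leq_o\G$.
\item Every partial $n$-gon obtained from $A$ by attaching an arc embeds strongly into $\G$ over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $\g\setminus A$ is not closed over $A$ and contains no loose end of $A\cup\g$. So it contains a clean arc, which must be all of $\g$. Suppose $D$ is closed over $A\cup\g$. As $D$ is not closed over $A$, it has a neighbour in $\g$, so $\g$ is not clean in $A\cup\g\cup D$. A clean arc of this graph inside $\g\cup D$ would have to meet $\g$. It would then equal $\g$, since a vertex of $\g$ of valency $2$ has no neighbour in $D$. Hence $\g\cup D$ is closed over $A$, a contradiction.

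(ii) The endpoints of the arc are compatible and have distance at least $n+1$ in $A$. Apply (i) to the geodesic joining them in $\G$.
\end{proof}

\begin{df}
A \emph{free completion} $F(A)$ of a partial $n$-gon $A$ is a generalized $n$-gon which is the union of a continuous well-ordered chain, starting with $A$, in which each successor arises by attaching an arc.
\end{df}

\begin{remark}\label{rem:completion}
We have $A\leq_o F(A)$: given a finite nonempty set outside $A$, consider the last arc that it meets.

A free completion exists whenever $A$ contains a $(2n+2)$-cycle. Indeed, attach arcs one at a time between compatible vertices at distance at least $n+1$ (possibly infinite) until no such pair remains, and apply Remark~\ref{rem:walks}. It is unique over $A$. By Lemma~\ref{lem:arcs}(ii) and transfinite induction, one free completion embeds strongly over $A$ into any other. The image is closed under geodesics of length $n-1$, so the embedding is onto. In particular $F(A)$ agrees with the completion of \cite{Hall, Tits, AT} whenever the latter is a generalized $n$-gon.
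\end{remark}

\section{Generic vertices}

The aim of this section is to show that a saturated generalized $n$-gon which differs from its core realizes all countable strong extensions. The first lemma needs an argument because for even $n$ the two colours may have different valencies.

\begin{lem}\label{lem:valency}
Let $\G$ be a generalized $n$-gon and $A\leq_o\G$ with $A\neq\G$. Then $\G\setminus A$ is infinite and every vertex of $\G$ has infinite valency.
\end{lem}

\begin{proof}
If $\G\setminus A$ were finite, it would be closed over $A$, since all valencies are at least $3$. So $\G$ is infinite, and some vertex has infinite valency because the diameter is finite. If the lemma fails, then by Remark~\ref{rem:walks} the number $n\geq 4$ is even, one colour has infinite valency and the other has finite valency $t$.

Each vertex outside $A$ has a neighbour outside $A$, so there is $v\notin A$ of infinite valency. Choose $u$ with $d(u,v)=n-2$; it also has infinite valency. Given $N$, choose distinct neighbours $v_1,\ldots,v_N\notin A$ of $v$ off the geodesic from $v$ to $u$. By Lemma~\ref{lem:basic}(vi) each $v_j$ has a neighbour $z_j\notin A\cup\{v\}$. By Remark~\ref{rem:walks} we have $d(u,z_j)=n$, and distinct $z_j$ have distance $4$.

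Let $y_1,\ldots,y_N$ be distinct neighbours of $u$. Then $d(y_i,z_j)=n-1$; let $w_{ij}$ be the neighbour of $z_j$ on the geodesic from $y_i$ to $z_j$. These $N^2$ vertices are distinct, since distinct $z_j$ have no common neighbour and the unique geodesic from $u$ to $w_{ij}$ passes through $y_i$. At most $N$ of them lie in $A$. Put $X=\{z_1,\ldots,z_N\}\cup\bigcup_i D_1(y_i)$. Each $w_{ij}$ lies on a path of length $n-2$ with ends in $X$, hence in $\cl_n(A\cup X)$. Lemma~\ref{lem:linear} gives $N^2-N\leq\nu_n(t+1)N$, which is false for large $N$.
\end{proof}

Next we build binary trees out of arcs.

\begin{lem}\label{lem:tower}
Let $P_0$ be a partial $n$-gon obtained from $P$ by attaching arcs $\g_i$ with endpoints $p_i,q_i\in P$, for $1\leq i\leq 2^m$. Call them the arcs of level $0$. Suppose that all $p_i$ have the same colour, and that for each $i\leq 2^{m-1}$ the vertices $p_{2i-1},q_{2i-1},p_{2i},q_{2i}$ are distinct and pairwise non-adjacent.

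Then there are partial $n$-gons $P_0\subset P_1\subset\dots\subset P_m$ such that $P_{j+1}$ arises from $P_j$ by dividing the arcs of level $j$ into pairs and attaching, for each pair, one arc of level $j+1$ with an endpoint in each member of the pair.
\end{lem}

\begin{proof}
By induction it suffices to construct $P_1$ so that the new arcs satisfy the hypothesis over $P_0$. Put $s=\lfloor (n-1)/2\rfloor$, so $1\leq s\leq n-1-s\leq n-2$. Let $w_i$ be the $s$-th vertex of $\g_{2i-1}$ counted from $p_{2i-1}$, and let $w_i'$ be the $(n-1-s)$-th vertex of $\g_{2i}$ counted from $p_{2i}$. Then $w_i$ and $w_i'$ are compatible, and we attach arcs between them for $i=1,2,\ldots$ in turn.

When the $i$-th arc is to be attached, $\g_{2i-1}$ and $\g_{2i}$ are still clean. So a path from $w_i$ to $w_i'$ needs at least $s$ edges to reach an endpoint of $\g_{2i-1}$, at least two more to reach an endpoint of $\g_{2i}$, and at least $s$ more to reach $w'_i$. Its length is at least $2s+2\geq n$, hence at least $n+1$ by parity. Thus no cycle of length less than $2n$ is created. The $w_i$ have the same colour. All the $w_i,w_i'$ lie in different arcs of level $0$, so they are distinct and non-adjacent.
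\end{proof}

Note that $P_m\setminus P$ is a tree with a single arc of level $m$, and that only the arcs of level $0$ have neighbours in $P$.

\begin{prop}\label{prop:generic}
Let $\G$ be a generalized $n$-gon, $A\leq_o\G$ with $A\neq\G$, and $k<\omega$. Then in each colour there is a vertex $y\notin A$ without neighbours in $A$ such that $\cl_k(A\cup\{y\})=A\cup\{y\}$.
\end{prop}

\begin{proof}
Hypothesis and conclusion depend only on the theory of the pair $(\G,A)$, so we may assume that this pair is $\omega$-saturated. By Lemmas~\ref{lem:valency} and~\ref{lem:basic}(vi), every vertex outside $A$ has infinitely many neighbours outside $A$. Choose a path $\pi$ of length $n-1$ outside $A$, with ends $u$ and $v$, and put $U=D_1(u)\setminus(A\cup\pi)$ and $V=D_1(v)\setminus(A\cup\pi)$.

Any $p\in U$ and $q\in V$ are joined by a reduced walk of length $n+1$ through $\pi$. By Remark~\ref{rem:walks} we get $d(p,q)=n-1$, and if $\g(p,q)$ denotes the interior of the geodesic from $p$ to $q$, then the walk $(u,p,\g(p,q),q,v)$ is reduced. The sets $\g(p,q)$ are pairwise disjoint. Indeed, a common vertex of $\g(p,q)$ and $\g(p',q')$ with $p\neq p'$ would be joined to $u$ by two distinct reduced walks of length at most $n-1$, and symmetrically if $q\neq q'$.

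Fix $m>k$. We claim that there are distinct $p_i\in U$ and distinct $q_i\in V$, for $1\leq i\leq 2^m$, such that every $\g(p_i,q_i)$ is disjoint from
\[
P=\cl\bigl(A\cup\{p_j,q_j: 1\leq j\leq 2^m\}\bigr).
\]
By saturation it suffices to prove this with $\cl_r$ in place of $\cl$, for each $r\geq n$. Take $U_0\subseteq U$ and $V_0\subseteq V$ of size $N$ and put $W=\cl_r(A\cup U_0\cup V_0)$. Call $(p,q)\in U_0\times V_0$ bad if $\g(p,q)$ meets $W$. If $\g(p,q)$ meets $A$, then its first vertex lies in $W$ by Lemma~\ref{lem:basic}(vii). So for a bad pair, either $\g(p,q)$ meets $W\setminus A$ or its first vertex is a neighbour of $p$ in $A$. By disjointness and Lemmas~\ref{lem:linear} and~\ref{lem:basic}(vi), at most $(2\nu_r+2)N$ of the $N^2$ pairs are bad. For $N>2\nu_r+2+2^{m+1}$ we can thus successively choose $2^m$ pairs which are not bad and no two of which share a coordinate. This proves the claim.

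We have $P\leq_o\G$. By Lemma~\ref{lem:arcs}(i), the graph $P_0=P\cup\bigcup_i\g(p_i,q_i)$ is strong in $\G$ and arises from $P$ by attaching the arcs $\g(p_i,q_i)$. Their endpoints have mutual distances $2$ or $n-1$, so Lemma~\ref{lem:tower} applies. By Lemma~\ref{lem:arcs}(ii) we may assume $P_m\leq_o\G$.

Let $y$ be a vertex of the arc of level $m$. Then $y\notin A$ and $y$ has no neighbour in $A$. Suppose $D$ is closed over $A\cup\{y\}$ and $|D|\leq k$. We may assume $D$ is connected. We have $D\subseteq P_m$ since $P_m$ is strong, and $D$ contains a neighbour of $y$ since $A$ is strong. Hence all vertices of $D$ lie in arcs of level at least $m-k\geq 1$. So $D\cup\{y\}$ is a tree without neighbours in $A$. It has a leaf other than $y$, and this is a loose end, a contradiction.

If $n\geq 4$, the arc of level $m$ contains both colours. If $n=3$, the colour alternates with the level, and we use $m=k+1$ and $m=k+2$.
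\end{proof}

\begin{thm}\label{thm:embedding}
Let $\kappa$ be uncountable and let $\G$ be a $\kappa$-saturated generalized $n$-gon which is not uniformly confined. Let $A\leq_o\G$ with $|A\setminus C(\G)|<\kappa$. If $B$ is a partial $n$-gon such that $A\leq_o B$ and $B\setminus A$ is countable, then $B$ embeds strongly into $\G$ over $A$.
\end{thm}

\begin{proof}
Write $C=C(\G)$ and $C_l=C_l(\G)$. By saturation $C\neq\G$. So $\G\setminus C$ is infinite by Lemma~\ref{lem:valency}, and has size at least $\kappa$ by saturation. Thus $A\neq\G$.

Let $|Z|<\kappa$ and let $(y_j)_{j<\omega}$ be a sequence of tuples of the same countable length. By saturation some tuple satisfies every formula over $Z$ which holds of all but finitely many $y_j$. We call it a limit of the sequence over $Z$.

Suppose first that $B$ is $A$ together with an isolated vertex. Let $y_j$ be a vertex of the required colour given by Proposition~\ref{prop:generic} for $k=j$, and let $y$ be a limit of the $y_j$ over $Z=A\setminus C$. Since $A$ is a union of $Z$-definable sets, $y$ is not in $A$ and has no neighbour in $A$. Let $X\subseteq Z$ be finite and $j\geq k$. A set of size at most $k$ closed over $X\cup\{y_j\}$ lies in $A$, so it is not adjacent to $y_j$ and is closed over $X$. Hence $\cl_k(X\cup\{y_j\})=\cl_k(X)\cup\{y_j\}$, and this first-order property passes to $y$. As $\cl(Z)=A$, we get $A\cup\{y\}=\cl(Z\cup\{y\})\leq_o\G$.

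Next suppose that $B$ is $A$ together with a loose end adjacent to $a\in A$. Choose $y$ as above and compatible with $a$. Lemma~\ref{lem:arcs}(ii) gives an arc $\g$ attached to $A\cup\{y\}$ between $a$ and $y$ with $A\cup\g\cup\{y\}\leq_o\G$. If $b$ is the neighbour of $a$ in $\g$, then $A\cup\{b\}\leq_o A\cup\g\cup\{y\}$, so $b$ is as required. Lemmas~\ref{lem:basic}(v) and~\ref{lem:arcs}(ii) now give the theorem whenever $B\setminus A$ is finite.

In general, write $E=B\setminus A$ as an increasing union of finite sets $E_j$. Choose maps $g_j\colon B\to\G$ which restrict to strong embeddings of $A\cup E_j$ over $A$. Let $Z$ consist of $A\setminus C$ and the countably many neighbours of $E$ in $C$. Let $g$ be the identity on $A$, and let $(g(e))_{e\in E}$ be a limit over $Z$ of the tuples $(g_j(e))_{e\in E}$. For $e\in E_j$ and any $l$, the vertex $g_j(e)$ is not in $C_l$, and its neighbours in $C_l$ are exactly the at most two neighbours of $e$ in $C_l$. This is expressed by a formula over $Z$. The atomic diagram of $Z\cup E$ also passes to the limit, so $g$ is an embedding.

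Let $X\subseteq B\setminus C$ be finite and $k<\omega$. Since $C_l(B)=C_l(A)=C_l$ for all $l$, Corollary~\ref{cor:algebraic} gives some $l$ and a finite $W\subseteq B\setminus C$ with $\cl_k^B(X)\subseteq C_l\cup W$. For large $j$, every set closed over $g_j(X)$ lies in the strong set $g_j(A\cup E_j)$, and therefore
\[
\cl_k^\G(g_j(X))\subseteq C_l\cup g_j(W).
\]
This is a first-order condition, so it holds for $g$ too. Hence $g(B)=\cl(g(B\setminus C))\leq_o\G$.
\end{proof}

\section{Completeness and elementary substructures}

We can now describe all types in terms of the core.

\begin{df}
A subset $X$ of a generalized $n$-gon $\G$ is \emph{self-contained} if $C(\G)\cup X\leq_o\G$ and $X$ contains every vertex of $C(\G)$ that has a neighbour in $X\setminus C(\G)$.

A bijection $f\colon X\to X'$ between subsets of $\G$ and $\G'$ is \emph{elementary on the cores} if for each $k$ it maps $X\cap C_k(\G)$ onto $X'\cap C_k(\G')$, and this restriction is a partial elementary map between the graphs $C_k(\G)$ and $C_k(\G')$. This includes the requirement $C_k(\G)\equiv C_k(\G')$.
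\end{df}

\begin{remark}\label{rem:self}
The condition $C(\G)\cup X\leq_o\G$ says that $\cl(X)=C(\G)\cup X$. A vertex outside the core has at most two neighbours in each $C_k(\G)$, so these are algebraic over it. Together with Corollary~\ref{cor:algebraic} this shows that algebraically closed sets are self-contained, and that a self-contained set remains so in elementary extensions. Clearly $\emptyset$ is self-contained, and adding vertices of the core preserves the property.
\end{remark}

\begin{thm}\label{thm:types}
Let $\G,\G'$ be generalized $n$-gons which are not uniformly confined. An isomorphism $f\colon X\to X'$ between self-contained subsets of $\G$ and $\G'$ is elementary if and only if it is elementary on the cores.
\end{thm}

\begin{proof}
One direction is clear, so let $f$ be elementary on the cores. By the Keisler--Shelah theorem, for each $k$ any finite part of $f|_{X\cap C_k(\G)}$ extends to an isomorphism between the graphs $C_k$ of suitable ultrapowers of $\G$ and $\G'$. This isomorphism maps $C_j$ onto $C_j$ for all $j\leq k$ by Remark~\ref{rem:core}. By compactness we may therefore pass to elementary extensions and assume that there is an isomorphism $h\colon C(\G)\to C(\G')$ which agrees with $f$ on $X\cap C(\G)$. Passing to an elementary extension of $(\G,\G',(h|_{C_k(\G)})_{k<\omega})$, we may also assume that $\G$ and $\G'$ are $\kappa$-saturated for some $\kappa>|X|+\aleph_0$.

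The sets $X$ and $X'$ are still self-contained, so $h\cup f$ is an isomorphism between the strong subsets $C(\G)\cup X$ and $C(\G')\cup X'$. Consider all isomorphisms $g\colon A\to A'$ extending $h\cup f$ with $A\leq_o\G$, $A'\leq_o\G'$ and $|A\setminus C(\G)|<\kappa$. Given such a $g$ and $b\in\G$, put $B=\cl(A\cup\{b\})$. Then $A\leq_o B\leq_o\G$, and $B\setminus A$ is countable by Lemma~\ref{lem:linear}. By Theorem~\ref{thm:embedding}, $g$ extends to a strong embedding of $B$ into $\G'$. By symmetry we have a back-and-forth system, so $f$ is elementary.
\end{proof}

\begin{df}
For a partial $n$-gon $A$, let $T_n(A)$ be the theory of the generalized $n$-gons $\G$ such that $C_k(\G)\equiv C_k(A)$ and $\G\neq C_k(\G)$ for all $k$.
\end{df}

These conditions are first-order, and $T_n(\emptyset)$ is the theory of open generalized $n$-gons.

\begin{thm}\label{thm:complete}
For every $n\geq3$ and every partial $n$-gon $A$, the theory $T_n(A)$ is consistent and complete. It is Turing equivalent to the set $\{(k,\phi): C_k(A)\models\phi\}$. Every generalized $n$-gon $\G$ with $A\leq_o\G$ and $A\neq\G$ is a model of $T_n(A)$, and every generalized $n$-gon $\G$ which is not uniformly confined is a model of $T_n(\G)$.
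\end{thm}

\begin{proof}
The last sentence follows from Remark~\ref{rem:core}. In particular, the free completion of the disjoint union of $A$ and a $(2n+2)$-cycle is a model of $T_n(A)$. Completeness is Theorem~\ref{thm:types} for the empty map. The axioms of $T_n(A)$ are computable from the given set, hence by completeness so is $T_n(A)$. Conversely, $C_k(A)\models\phi$ if and only if the relativization of $\phi$ to $C_k$ belongs to $T_n(A)$.
\end{proof}

The following is trivial for uniformly confined polygons, so it holds without any hypothesis.

\begin{cor}\label{cor:equiv}
Generalized $n$-gons $\G$ and $\G'$ are elementarily equivalent if and only if for all $k$
\[
C_k(\G)\equiv C_k(\G')\qquad\text{and}\qquad \bigl(\G=C_k(\G)\Longleftrightarrow\G'=C_k(\G')\bigr).
\]
Moreover, $\Th(\G)$ is decidable if and only if the theories $\Th(C_k(\G))$ are decidable uniformly in $k$.\qed
\end{cor}

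\begin{cor}\label{cor:elem}
Let $\G\subseteq\G'$ be generalized $n$-gons, with $\G$ not uniformly confined. The following are equivalent:
\begin{enumerate}
\item $\G\elemsub\G'$;
\item $\G$ is self-contained in $\G'$, and $C_k(\G)=\G\cap C_k(\G')\elemsub C_k(\G')$ for all $k$.
\end{enumerate}
In particular, $\G\leq_o\G'$ implies $\G\elemsub\G'$.
\end{cor}

\begin{proof}
Elementary substructures are algebraically closed, so (i) implies (ii) by Remark~\ref{rem:self}. If (ii) holds, then $\G'$ is not uniformly confined, and Theorem~\ref{thm:types} applies to the inclusion map. If $\G\leq_o\G'$, then (ii) holds by Remark~\ref{rem:core}.
\end{proof}

\section{Stability}

In this section $\M$ is the monster model of the theory of a generalized $n$-gon which is not uniformly confined, and $C=C(\M)$. Let $\fC$ be the many-sorted structure whose sorts are the graphs $C_k(\M)$, together with the inclusion maps between them. By Remark~\ref{rem:core}, any formula of $\fC$ can be read in a single graph $C_k(\M)$. So $\fC$ is stable, simple or NIP if and only if all these graphs are, and being elementary on the cores means being elementary in $\fC$. We refer to \cite{TZ} and \cite{Simon} for the standard characterizations of these three properties used below.

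\begin{lem}\label{lem:extension}
Let $A\leq_o\M$.
\begin{enumerate}
\item For every finite tuple $b$ there are countable sets $S\subseteq A$ and $E\subseteq\M\setminus A$ such that $b\subseteq S\cup E$, $A\cup E\leq_o\M$, and $S$ contains all neighbours of $E$ in $A$.
\item Let $E\subseteq\M\setminus A$ with $A\cup E\leq_o\M$. If $X\subseteq A$ is self-contained and contains all neighbours of $E$ in $A$, then $X\cup E$ is self-contained.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) take $E=\cl(A\cup b)\setminus A$ and use Lemmas~\ref{lem:linear} and~\ref{lem:basic}(vi). For (ii), a set closed over $C\cup X\cup E$ lies in $A\cup E$, hence in $A\setminus X$. So it has no neighbour in $E$ and is closed over $C\cup X$, which is impossible. The condition on neighbours holds since $C\subseteq A$.
\end{proof}

\begin{thm}\label{thm:stable}
A generalized $n$-gon $\G$ is stable if and only if $C_k(\G)$ is stable for every $k$. The same holds with ``simple'' or ``NIP'' in place of ``stable''.
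\end{thm}

\begin{proof}
The conditions are necessary since the $C_k(\G)$ are definable. For the converse we may assume that $\G$ is not uniformly confined, and we work in $\M\equiv\G$.

\smallskip
\noindent\emph{Stability.} Let $M\elemsub\M$ have size $\lambda=2^{\aleph_0}$ and put $A=C\cup M\leq_o\M$. Given a finite tuple $b$, choose $S,E$ as in Lemma~\ref{lem:extension}(i) and enumerate them. The set $M\cup S\cup E$ is self-contained by Remark~\ref{rem:self} and Lemma~\ref{lem:extension}(ii). By Theorem~\ref{thm:types}, $\tp(b/M)$ is determined by the following data:
\begin{itemize}
\item the type in $\fC$ of the countable tuple $S\cap C$ over $C(M)$;
\item the countable tuple $S\setminus C$ of elements of $M$;
\item the atomic diagram of the enumerated graph $S\cup E$, with the position of $b$.
\end{itemize}
Indeed these data determine the graph $M\cup S\cup E$ over $M$, because $C\setminus M$ has no neighbours in $M\setminus C$, and $E$ has none in $M\setminus S$. If $\fC$ is stable, there are at most $\lambda^{\aleph_0}=\lambda$ possibilities for each item. So $\M$ is $\lambda$-stable.

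\smallskip
\noindent\emph{NIP.} Let $(a_i)_{i<\omega_1}$ be an indiscernible sequence of finite tuples and $b$ a finite tuple. We show that $\tp(a_ib)$ is eventually constant. Put $A=C\cup\acl(a_i:i<\omega_1)$ and choose $S,E$ for $b$. There is $\alpha<\omega_1$ with $S\setminus C\subseteq Y=\acl(a_i:i<\alpha)$, and $(a_i)_{i\geq\alpha}$ is indiscernible over $Y$. By Ramsey's theorem, compactness and an automorphism over $Y$, we can extend the $a_i$, $i\geq\alpha$, to enumerations $d_i$ of $\acl(Ya_i)$ which again form an indiscernible sequence over $Y$.

Let $c$ enumerate $S\cap C$. The subtuples $d_i\cap C$ form an indiscernible sequence in $\fC$. If $\fC$ is NIP, the type of $(d_i\cap C,c)$ in $\fC$ is eventually constant, as only countably many formulas are involved. For large $i,j$ the map $d_ic\mapsto d_jc$ is therefore well defined and elementary on the cores. It is an isomorphism because $d_i$ and $d_j$ are self-contained, and it fixes $S$ pointwise. Extending it by the identity on $E$, we get an isomorphism between $d_i\cup c\cup E$ and $d_j\cup c\cup E$, and these sets are self-contained by Lemma~\ref{lem:extension}(ii). Theorem~\ref{thm:types} gives $\tp(a_ib)=\tp(a_jb)$.

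\smallskip
\noindent\emph{Simplicity.} Let $M\elemsub\M$ be small and $b$ a finite tuple. It suffices to find a countable $M_0\subseteq M$ over which $\tp(b/M)$ does not divide. The set $A=\acl(C\cup M)$ is strong by Corollary~\ref{cor:algebraic}; choose $S,E$ for $b$. There are a countable tuple $c$ in $C$ and a countable $M_0\elemsub M$ with $S\subseteq\acl(M_0c)$. If $\fC$ is simple, we may enlarge $M_0$ so that in $\fC$ the type of $c$ over $C(M)$ does not divide over $C(M_0)$.

Then $\tp(c/M)$ does not divide over $M_0$. For let $(M^i)_{i<\omega}$ be indiscernible over $M_0$ with $M^0=M$. There is $c'$ such that each $c'C(M^i)$ has the same type in $\fC$ as $cC(M)$, and Theorem~\ref{thm:types} gives $\tp(c'M^i)=\tp(cM)$ for all $i$.

Put $Y=\acl(M_0c)$ and $X=\acl(Mc)$. We claim that $\tp(b/X)$ does not divide over $M_0c$. Let $(X_i)_{i<\omega}$ be indiscernible over $M_0c$ with $X_0=X$. The elementary maps $X\to X_i$ fix $Y$ pointwise. Put $A'=C\cup\acl(\bigcup_iX_i)\leq_o\M$. Form an abstract graph $B$ by adding to $A'$ a disjoint copy $E'$ of $E$, so that $Y\cup E'\cong Y\cup E$ over $Y$ and there are no edges between $E'$ and $A'\setminus Y$. A subset of $E'$ closed over $A'$ would give a subset of $E$ closed over $Y$, hence over $A$. So there is no such subset.

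Moreover $B$ is a partial $n$-gon. A cycle lying neither in $A'$ nor in $Y\cup E'$ contains two edge-disjoint paths with ends in $Y$, one with nonempty interior in $E'$ and one with nonempty interior in $A'\setminus Y$. Both have length at least $n$, since in $\M$ a shorter path is algebraic over its ends. So the cycle has length at least $2n$.

By Theorem~\ref{thm:embedding} we may assume $A'\subseteq B\leq_o\M$. By Lemma~\ref{lem:extension}(ii) the sets $X\cup E$ and $X_i\cup E'$ are self-contained. The natural isomorphism between them is elementary on the cores, because $E$ and $E'$ miss $C$. So it is elementary. It sends $b\subseteq Y\cup E$ to a tuple which does not depend on $i$, and this proves the claim.

Thus $\tp(c/M)$ does not divide over $M_0$, and $\tp(b/Mc)$ does not divide over $M_0c$. In any theory this implies that $\tp(bc/M)$ does not divide over $M_0$, see \cite[Section~7.1]{TZ}.
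\end{proof}

Superstability behaves differently. Recall from \cite{Adler} that a theory is \emph{strong} if there are no formulas $\phi_i(x,z)$, parameters $c_{ij}$ and numbers $r_i$, for $i,j<\omega$, such that each row $\{\phi_i(x,c_{ij}):j<\omega\}$ is $r_i$-inconsistent, while $\{\phi_i(x,c_{i\eta(i)}):i<\omega\}$ is consistent for all $\eta\colon\omega\to\omega$. Superstable and supersimple theories are strong.

\begin{thm}\label{thm:not strong}
The theory of a generalized $n$-gon which is not uniformly confined is not strong. In particular, every superstable or supersimple generalized $n$-gon is uniformly confined.
\end{thm}

\begin{proof}
Let $P$ consist of eight isolated vertices $p_i,q_i$ for $i\in\mathbb{Z}/4\mathbb{Z}$, each $p_i$ being compatible with each $q_j$. Attach an arc between $p_i$ and $q_j$ for all $(i,j)$. The resulting graph $P_0$ has girth $4(n-1)\geq 2n$. Pair $(i,j)$ with $(i+2,j+2)$, let $G=P_4$ be given by Lemma~\ref{lem:tower}, and let $x$ be a vertex of the arc of level $4$. Then $\{p_0,p_1\}\leq_o G$. The graph $G$ has no loose ends, all endpoints of attached arcs have valency at least $3$, and every arc of level less than $4$ contains such an endpoint. So the only clean arc of $G$ is the one containing $x$.

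Take copies $G_0,G_1,\ldots$ of $G$ and let $x_i,e_i,c_i\in G_i$ correspond to $x,p_0,p_1$. Identify $e_i$ with $x_{i+1}$ for each $i$, exchanging the colours in $G_{i+1}$ where necessary, and put $H_m=G_0\cup\dots\cup G_m$. This is a partial $n$-gon, as the copies are glued at cut vertices. It has no loose ends and its only clean arc contains $x_0$, so $H_m\setminus\{x_0\}$ is closed over $\{x_0\}$. Building $G_m,G_{m-1},\ldots,G_0$ in this order shows that $\{c_0,\ldots,c_m\}\leq_o H_m$.

Put $k_i=|H_i|$ and let $\phi_i(x,z)$ express $z\in\cl_{k_i}(\{x\})$. By Theorem~\ref{thm:embedding} there are distinct vertices $c_{ij}\in\M\setminus C$, with $c_{ij}$ coloured like $c_i$, such that $C\cup\{c_{ij}:i,j<\omega\}$ is strong in $\M$ and the $c_{ij}$ are isolated in it. By Lemma~\ref{lem:linear} for $A=C$, the $i$-th row is $(\nu_{k_i}+1)$-inconsistent.

Given $\eta$ and $m$, the set $A=C\cup\{c_{i\eta(i)}:i\leq m\}$ is strong in $\M$. Identifying $c_i$ with $c_{i\eta(i)}$, we see that it is also strong in the disjoint union of $C$ and $H_m$. By Theorem~\ref{thm:embedding} this graph embeds into $\M$ over $A$, and the image of $x_0$ satisfies $\phi_i(x,c_{i\eta(i)})$ for all $i\leq m$.
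\end{proof}

\begin{cor}\label{cor:strict}
The theory $T_n(A)$ is strictly stable if all $C_k(A)$ are stable, and unstable otherwise.\qed
\end{cor}

\section{Free completions and free products}

If $F(A)$ exists and differs from $A$, then its theory is $T_n(A)$ by Theorem~\ref{thm:complete}. So this theory depends only on $\Th(A)$, and it is decidable, stable, simple or NIP whenever $\Th(A)$ is. For finite graphs we obtain a complete classification.

\begin{cor}\label{cor:finite}
Let $A,B$ be finite partial $n$-gons with infinite free completions. Then $\Th(F(A))$ is decidable and strictly stable, and its models are exactly the infinite generalized $n$-gons with core isomorphic to $C(A)$. In particular, $F(A)\equiv F(B)$ if and only if $C(A)\cong C(B)$.
\end{cor}

\begin{proof}
For $k\geq|A|$ the graph $C_k(A)=C(A)$ is finite, so it is determined by its theory. A generalized $n$-gon with finite core differs from its core if and only if it is infinite, by Lemma~\ref{lem:valency}. Now apply Theorem~\ref{thm:complete} and Corollary~\ref{cor:strict}.
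\end{proof}

The \emph{free product} $\G_1*\G_2$ of two generalized $n$-gons is the free completion of their disjoint union. It exists by Remarks~\ref{rem:walks} and~\ref{rem:completion}. For planes the notion goes back to Kopeikina \cite{Kopeikina}. The statements on elementary equivalence and stability below are analogues of Sela's theorems on free products of groups \cite{Sela}.

\begin{cor}\label{cor:product}
Let $\G_1,\G_2,\G_1',\G_2'$ be generalized $n$-gons.
\begin{enumerate}
\item If $\G_1\equiv\G_1'$ and $\G_2\equiv\G_2'$, then $\G_1*\G_2\equiv\G_1'*\G_2'$.
\item If the theories of $\G_1$ and $\G_2$ are both decidable, both stable, both simple or both NIP, then so is the theory of $\G_1*\G_2$. The latter is never superstable.
\item If $\G_2$ is open, then $\G_1\elemsub\G_1*\G_2$ if and only if $\G_1$ is not uniformly confined.
\end{enumerate}
\end{cor}

\begin{proof}
Disjoint unions preserve elementary equivalence and the four properties in (ii), and $\G_1*\G_2$ is a model of $T_n(\G_1\sqcup\G_2)$. So (i) and (ii) follow from Theorems~\ref{thm:complete}, \ref{thm:stable} and~\ref{thm:not strong}. If $\G_2$ is open, then $\G_1\leq_o\G_1\sqcup\G_2\leq_o\G_1*\G_2$. Now (iii) follows from Corollary~\ref{cor:elem} and the fact that $\G_1*\G_2$ is not uniformly confined.
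\end{proof}

Finally we show that no bound on $k$ is possible in Corollary~\ref{cor:equiv}.

\begin{prop}
For each $n\geq 3$ there are strictly stable theories $T_n(A)$ of every Turing degree. For each $k$ there is a generalized $n$-gon $\G$ with $C_k(\G)=\emptyset$ which is neither open nor uniformly confined.
\end{prop}

\begin{proof}
There are finite connected $3$-regular bipartite graphs of arbitrarily large girth. Choose a computable sequence $(G_i)_{i<\omega}$ of them, of strictly increasing size, such that $G_i$ has girth greater than $2n+i$. For $I\subseteq\omega$ let $A_I$ be the disjoint union of the $G_i$ with $i\in I$. A confined graph has a cycle in each component, so $C_k(A_I)$ misses $G_i$ for $i\geq k$. Thus $C_k(A_I)$ is finite and can be computed from $k$ and $I$. Hence $T_n(A_I)$ is strictly stable and computable from $I$.

Conversely, each $G_i$ is confined, and a connected $3$-regular subgraph of $A_I$ is a component. So $T_n(A_I)$ asserts the existence of a copy of $G_i$ if and only if $i\in I$. For the second statement take a model of $T_n(G_k)$.
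\end{proof}

\end{document}
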